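\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{hyperref}

\def\qed{\hfill\ \rule{2mm}{2mm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{define}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{oques}[theorem]{Open Question}

\begin{document}

\title{Short Proofs for the Reconstruction of Nonextremal Ranks
and of Ordered Sets with a Minmax Pair of Pseudo-Similar Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schr\"oder proved that the deck of an ordered set determines the ranks of
its nonextremal cards, and that an ordered set with a minmax pair of
pseudo-similar points is determined by its deck. We give short proofs of
both theorems. The only result used without proof is that disconnected
ordered sets and linear sums are reconstructible.
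\end{abstract}

\noindent
{\bf AMS subject classification:} 06A07, 05C60\\
{\bf Key words:} Reconstruction, ordered set, Kelly's Lemma,
order-autonomous set, pseudo-similar points

\section{Introduction}

All ordered sets in this paper are finite, and subsets carry the induced
order. The {\bf card} of a point $v$ of an ordered set $P$ is the
isomorphism type of $P\setminus\{v\}$, and the {\bf deck} of $P$ is the
multiset of the cards of its points. We call $P$, or a parameter of $P$,
{\bf reconstructible} iff every ordered set with the same deck is
isomorphic to $P$, or has the same value of that parameter, respectively.

\begin{oques}
The {\bf Reconstruction Problem} (see \cite{Rampon}). Is every ordered set
with at least $4$ elements reconstructible?
\end{oques}

A point is {\bf extremal} iff it is minimal or maximal. The {\bf rank} of
$v$ is the largest $r$ for which there is a chain $v_0<\cdots<v_r=v$.
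A {\bf minmax pair of pseudo-similar points} consists of a minimal point
$l$ and a maximal point $h$ that have the same card. Our subject is the
two main results of Schr\"oder's paper \cite{SchrRanks}.

\begin{theorem}
\label{ranks}
Let $P$ be an ordered set with at least $4$ elements. For every $r>0$, the
multiset of the cards of the nonmaximal points of rank $r$ is
reconstructible. Hence so is the multiset of the cards of the extremal
points.
\end{theorem}

\begin{theorem}
\label{minmax}
Every ordered set with at least $4$ elements that has a minmax pair of
pseudo-similar points is reconstructible.
\end{theorem}

The bound on the size is that of the Reconstruction Problem. Theorem
\ref{minmax} fails for $2$ elements and holds by inspection for $3$.

The proofs in \cite{SchrRanks}, which are the only earlier ones known to
us, rest on reconstruction results for decomposable ordered sets
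\cite{SchrDecomp} and on the structure and rigidity theorems of
\cite{SchrPseudo}. They also require the separate reconstruction of
several special classes and an analysis of the components of cards. None
of this is needed here. After two counting lemmas in Section
\ref{counting}, we show in Section \ref{autonomous} that points with the
same card lie in isomorphic order-autonomous sets, unless one of them is
minimal and another is maximal. The key is that a shortest fence
witnessing a failure of order-autonomy would have to start upwards from a
point at which it cannot do so. Theorem \ref{ranks} follows in Section
\ref{ranksproof}. In Section \ref{shifts}, we derive Theorem \ref{minmax}
from the fact that isomorphisms from minimal cards to maximal cards cannot
be composed to produce a fixed point.

Several ingredients are due to others. Lemma \ref{kelly} is Kelly's Lemma
\cite{Kelly}, stated for ordered sets in \cite{KR}, and Lemma \ref{types}
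is a form of the reconstruction of the neighborhood deck in
\cite{SchrNeigh}. For two points of a single ordered set, the link between
equal cards and order-autonomous sets was found in \cite{SchrPseudo}, and
Lemma \ref{bothminmax} comes from Theorem 3.4 there. Counting the copies
of the neighborhood of an order-autonomous set that are missing from a
card is an idea from \cite{SchrRanks}. Iterating an isomorphism between
two cards is a standard device for pseudo-similar points, see
\cite{GK,SchrPseudo}. We prove everything we need from this list.

\section{Counting Copies}
\label{counting}

We write $A<B$ iff every point of $A$ is strictly below every point of
$B$, and we then denote $A\cup B$ by $A\oplus B$. Empty summands are
allowed in this notation, but an ordered set is called a {\bf linear sum}
only if it is $A\oplus B$ with $A,B\neq\emptyset$. Connectedness and
components refer to the comparability graph, and a {\bf fence} is an
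induced path in this graph. The set of points that are equal or comparable
to $v$ is $N(v)$, and $N(A):=\bigcup_{v\in A}N(v)$. The numbers of strict
lower and strict upper bounds of $v$ are $d(v)$ and $u(v)$.

\begin{prop}
\label{KRprop}
(Kratsch and Rampon, Theorems 4.3 and 4.7 in \cite{KR}.)
An ordered set with at least $4$ elements that is disconnected or a linear
sum is reconstructible. \qed
\end{prop}

Both theorems compare two ordered sets with equal decks, and there is
nothing to prove when these are isomorphic. Proposition \ref{KRprop}
therefore permits the following assumption.

\medskip
\noindent
{\em Through the end of Section \ref{shifts}, $P$ and $Q$ are disjoint
ordered sets with $n\geq 4$ elements each and with equal decks. Both are
connected, and neither is a linear sum.}
\medskip

No point of $P$ is comparable to a point of $Q$, and the card of a point
of $P\cup Q$ is taken in the set that contains it. A {\bf copy} of $F$ in
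$R$ is a subset of $R$ that is isomorphic to $F$, and $s(F,R)$ is the
number of such copies. When $R$ is not mentioned, we mean a copy in $P$ or
in $Q$.

\begin{lem}
\label{kelly}
Let $F$ have fewer than $n$ elements or be a linear sum. Then
$s(F,P)=s(F,Q)$, and points of $P\cup Q$ with the same card lie in equally
many copies of $F$.
\end{lem}

{\bf Proof.}
If $|F|<n$, then $(n-|F|)s(F,P)=\sum_{v\in P}s(F,P\setminus\{v\})$, and
likewise for $Q$. A linear sum with at least $n$ elements has no copy in
$P$ or $Q$. Finally, a point $v$ of $R\in\{P,Q\}$ lies in
$s(F,R)-s(F,R\setminus\{v\})$ copies of $F$.
\qed

\begin{define}
The {\bf type} of a point $v$ is the pair formed by the isomorphism types
of $\{t:t<v\}$ and $\{t:t>v\}$.
\end{define}

\begin{lem}
\label{types}
$P$ and $Q$ have equally many points of each type.
\end{lem}

{\bf Proof.}
Let $m_R(F,G)$ be the number of points of type $(F,G)$ in $R\in\{P,Q\}$.
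By connectedness, we may assume that $F$ or $G$ is nonempty. Then
$F\oplus\{*\}\oplus G$ is a linear sum, in which $*$ is the only point
with exactly $|F|$ strict lower bounds. Sorting its copies by the image of
$*$ gives
$$
s(F\oplus\{*\}\oplus G,R)=\sum_{(F',G')}m_R(F',G')\,s(F,F')\,s(G,G').
$$
By Lemma \ref{kelly}, the left side is the same for $P$ and $Q$. On the
right, $m_R(F,G)$ has coefficient $1$, and all other nonzero terms have
$|F'|+|G'|>|F|+|G|$. The result follows by downward induction on
$|F|+|G|$.
\qed

\section{Points with the Same Card}
\label{autonomous}

Throughout this section, ${\cal C}\subseteq P\cup Q$ is a nonempty set of
points that all have the same card. We put
$$
a:=\min_{v\in{\cal C}}d(v),\qquad b:=\min_{v\in{\cal C}}u(v),
$$
and we assume that $a+b>0$. In other words, ${\cal C}$ does not contain
both a minimal and a maximal point. This setting is self-dual.

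\begin{prop}
\label{key}
For each $v\in{\cal C}$, there are sets $D_v,A_v,U_v$ with $v\in A_v$,
$|D_v|=a$ and $|U_v|=b$ such that the following hold.
\begin{enumerate}
\item\label{key1}
$N(A_v)=D_v\oplus A_v\oplus U_v$. That is, $A_v$ is
{\bf order-autonomous}, with strict lower bounds $D_v$ and strict upper
bounds $U_v$.
\item\label{key2}
Any two of the sets $A_v$ are equal or disjoint.
\item\label{key3}
The isomorphism types of $D_v$, $U_v$, $A_v$ and $A_v\setminus\{v\}$ do
not depend on $v$.
\end{enumerate}
\end{prop}

For any ordered set $R$, let
$W(R):=\{w\in R: d(w)\geq a,\ u(w)\geq b\}$, with $d$ and $u$ computed in
$R$. For $w\in W(R)$, let
$$
D_w:=\{t\in R\setminus W(R):t<w\},\qquad
U_w:=\{t\in R\setminus W(R):t>w\}.
$$
Then ${\cal C}$ is contained in $W:=W(P)\cup W(Q)$. For $t\leq w$ in $W$,
we have
\begin{equation}
\label{nested}
D_t\subseteq D_w,\qquad U_w\subseteq U_t,\qquad
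|D_w|\geq a,\qquad |U_w|\geq b.
\end{equation}
Indeed, $w$ is above or equal to a minimal point of $W$, whose strict
lower bounds number at least $a$ and lie outside $W$. The bound on $|U_w|$
is dual.

Fix $x,y\in{\cal C}$ with $d(x)=a$ and $u(y)=b$. Then $|D_x|=a$, and $y$
{\em is maximal in} $W$. For $v\in{\cal C}$, we set
$$
B_v:=\{w:D_v<w<U_v\},\qquad V_v:=D_v\oplus B_v\oplus U_v,
$$
so that $v\in B_v\subseteq W$. We define $A_v$ to be the component of
$B_v$ that contains $v$.

\begin{lem}
\label{near}
Let $v\in{\cal C}$. Then $|D_v|=a$, $|U_v|=b$, and $N(w)\subseteq V_v$ for
every $w\in W\cap N(v)$.
\end{lem}

{\bf Proof.}
Call $w\in W(R)$ {\em heavy} iff $|D_w|>a$. Let $\alpha(R)$ be the number
of heavy points, and let $\beta(R)$ be the number of pairs $t<w$ in $W(R)$
with $w$ heavy. For $w\in W(R)$, we have $D_w=\{t<w:d(t)<a\}$. Hence the
type of $w$ determines whether $w$ is in $W(R)$, whether it is heavy, and
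how many points of $W(R)$ are below it. By Lemma \ref{types},
$\alpha(P)=\alpha(Q)$ and $\beta(P)=\beta(Q)$. So, with $R$ denoting the
one of $P,Q$ that contains $v$, the differences
$$
\alpha(R)-\alpha(R\setminus\{v\})\qquad{\rm and}\qquad
\beta(R)-\beta(R\setminus\{v\})
$$
are the same for all $v\in{\cal C}$.

Removing $v$ lowers $d(w)$, by one, only when $w>v$, and then
$d(w)>d(v)\geq a$. The dual holds for $u(w)$. Thus
$W(R\setminus\{v\})=W(R)\setminus\{v\}$, and no remaining set $D_w$
changes. Consequently, the first difference tells whether $v$ is heavy,
and the second is the number of pairs counted by $\beta(R)$ that involve
$v$. Because $x$ is not heavy, no point of ${\cal C}$ is heavy. Because
$y$ is not heavy and is maximal in $W$, it lies in no counted pair, and
hence no point of ${\cal C}$ does.

Therefore no $w\in W$ with $w\geq v$ is heavy. By (\ref{nested}), we
obtain $|D_v|=a$ and $D_w=D_v$ for all $w\in W\cap N(v)$. Dually,
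$|U_v|=b$ and $U_w=U_v$ for these $w$.

Now let $w\in W\cap N(v)$ and $t\leq w$. If $t\not\in W$, then
$t\in D_w=D_v$. If $t\in W$, then (\ref{nested}) forces $D_t=D_w=D_v$, so
$D_v<t\leq w<U_v$ and $t\in B_v$. The case $t\geq w$ is dual.
\qed

\begin{define}
A {\bf frame} is an ordered set $D\oplus X\oplus U$ with $|D|=a$, $|U|=b$
and $X\neq\emptyset$.
\end{define}

Every frame is a linear sum, because $a+b>0$. Within a frame, $D$ is the
set of points with fewer than $a$ strict lower bounds, and dually for $U$.
Hence isomorphisms between frames respect the three summands.

\begin{lem}
\label{frames}
Let $v\in{\cal C}$, and let $D\oplus X\oplus U$ be a frame in $P$ or $Q$
such that $X$ meets $N(v)$. Then $D\cup U\subseteq V_v$ and
$X\subseteq B_v$. In particular, every frame that contains $v$ lies in
$V_v$.
\end{lem}

{\bf Proof.}
Take $w\in X\cap N(v)$. Since $D<w<U$, we have $w\in W$, and Lemma
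\ref{near} gives $D\cup U\subseteq N(w)\subseteq V_v$. As $|D|=|D_v|$, the
set $D$ either equals $D_v$ or contains a point of $V_v\setminus D_v$, and
such a point is above $D_v$. In both cases, $D_v<X$. Dually, $X<U_v$.
\qed

\begin{lem}
\label{sameframe}
The isomorphism types of $D_v$, $U_v$, $B_v$ and $B_v\setminus\{v\}$ are
the same for all $v\in{\cal C}$.
\end{lem}

{\bf Proof.}
Let $v,v'\in{\cal C}$. The frame $V_v$ contains $v$, so, by Lemma
\ref{kelly}, some copy of it contains $v'$. By Lemma \ref{frames}, this
copy lies in $V_{v'}$. By symmetry, $V_v\cong V_{v'}$, which settles the
first three sets.

For the fourth, we may assume that $|B_v|>1$, so that
$F:=V_v\setminus\{v\}$ is a frame. The sets $V_v$ and $V_{v'}$ contain
equally many copies of $F$. By Lemmas \ref{kelly} and \ref{frames}, as
many copies in $V_v$ contain $v$ as copies in $V_{v'}$ contain $v'$. Since
one copy in $V_v$ avoids $v$, one copy in $V_{v'}$ avoids $v'$. Thus
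$V_v\setminus\{v\}\cong V_{v'}\setminus\{v'\}$, and hence
$B_v\setminus\{v\}\cong B_{v'}\setminus\{v'\}$.
\qed

\begin{lem}
\label{noescape}
For every $v\in{\cal C}$, we have $N(A_v)\subseteq V_v$.
\end{lem}

{\bf Proof.}
Suppose not. Then, for some $v\in{\cal C}$, there is a fence
$v=w_0,w_1,\ldots,w_k$ in $B_v$ such that $w_k$ is comparable to a point
$t\not\in V_v$. Choose $v$ and the fence so that $k$ is as small as
possible. By Lemma \ref{near}, $k\geq 2$. By duality, we may assume that
$w_0<w_1>w_2$. Let
$$
X:=\{w_0,\ldots,w_k\},\qquad Y:=D_v\cup X\cup U_v\cup\{t\}.
$$

{\em Claim. $X\neq B_v$, and hence $|Y|<n$.}
Suppose that $X=B_v$. Because $w_1>w_2$, removing $v$ from $B_v$ lowers
the number of minimal points. By Lemma \ref{sameframe}, $B_y$ is a fence
with at least $3$ points, too. The point $y$ is maximal in $B_y$, hence
not minimal, and its removal leaves the set of minimal points of $B_y$
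unchanged. This contradicts Lemma \ref{sameframe} and proves the
{\em Claim}.

By Lemma \ref{kelly}, $v$ and $y$ now lie in equally many copies of $Y$.
By Lemma \ref{sameframe},
$$
s(Y,V_v)-s(Y,V_v\setminus\{v\})=s(Y,V_y)-s(Y,V_y\setminus\{y\}),
$$
so equally many of these copies lie in $V_v$ and in $V_y$, respectively.
The set $Y$ itself contains $v$ and does not lie in $V_v$. Therefore some
copy $Y'$ of $Y$ contains $y$ and does not lie in $V_y$.

Fix an isomorphism from $Y$ to $Y'$, and let $D',X',U',w_i',t'$ be the
images of $D_v,X,U_v,w_i,t$. Because $y\in Y'\subseteq N(X')$, Lemma
\ref{frames} applies to the frame $D'\oplus X'\oplus U'$. It gives
$D'\cup U'\subseteq V_y$ and $X'\subseteq B_y$. Hence $t'\not\in V_y$, and
in particular $y\neq t'$. If $y$ were in $D'\cup U'$, then
$w_k'\in W\cap N(y)$, and Lemma \ref{near} would give $t'\in V_y$. So
$y=w_i'$ for some $i$.

Now $w_i',\ldots,w_k'$ is a fence in $B_y$ from $y$ to a point that is
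comparable to $t'\not\in V_y$. The minimality of $k$ forces $i=0$. But
then $y<w_1'\in W$, although $y$ is maximal in $W$.
\qed

\vspace{.1in}

{\bf Proof of Proposition \ref{key}.}
The sizes of $D_v$ and $U_v$ are given by Lemma \ref{near}. Part
\ref{key1} follows from Lemma \ref{noescape}, because $A_v$ is a component
of $B_v$. Since $D_v\cup U_v$ is disjoint from $W$, the set $A_v$ is even
a component of $W$, which proves part \ref{key2}.

In the passage from $B_v$ to $B_v\setminus\{v\}$, the component $A_v$ is
replaced by the components of $A_v\setminus\{v\}$, all of which are
smaller. So $A_v$ represents the only isomorphism type of component whose
multiplicity drops. Cancelling the components of $B_v\setminus A_v$ from
those of $B_v\setminus\{v\}$ then determines $A_v\setminus\{v\}$. Thus
part \ref{key3} follows from Lemma \ref{sameframe}.
\qed

\section{Proof of Theorem \ref{ranks}}
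\label{ranksproof}

A {\bf class} is the set of all points of $P\cup Q$ that have a given
card. Because the decks are equal, every class has as many points in $P$
as in $Q$. A class is {\bf mixed} iff it contains both a minimal and a
maximal point.

\begin{theorem}
\label{classes}
Let ${\cal C}$ be a nonempty class.
\begin{enumerate}
\item\label{classes1}
If ${\cal C}$ is not mixed, then ${\cal C}\cap P$ and ${\cal C}\cap Q$
have equally many points of each type.
\item\label{classes2}
If ${\cal C}$ is mixed, then all its points are extremal.
\end{enumerate}
\end{theorem}

{\bf Proof.}
For part \ref{classes1}, apply Proposition \ref{key} to ${\cal C}$. For
$v\in{\cal C}$, we claim that
$$
{\cal C}\cap A_v=\{w\in A_v: A_v\setminus\{w\}\cong A_v\setminus\{v\}\}.
$$
If $w\in{\cal C}\cap A_v$, then $A_w=A_v$, and part \ref{key3} of the
proposition applies. Conversely, because $A_v$ is order-autonomous, an
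isomorphism from $A_v\setminus\{w\}$ to $A_v\setminus\{v\}$ extends by the
identity to an isomorphism between the cards of $w$ and $v$.

Hence, for $v,v'\in{\cal C}$, any isomorphism from $A_v$ to $A_{v'}$ maps
${\cal C}\cap A_v$ onto ${\cal C}\cap A_{v'}$. It preserves types, because
it extends to an isomorphism from $N(A_v)$ to $N(A_{v'})$. So the sets
${\cal C}\cap A_v$ partition ${\cal C}$ into blocks that all have the same
multiset of types. Since $|{\cal C}\cap P|=|{\cal C}\cap Q|$, as many
blocks lie in $P$ as in $Q$.

For part \ref{classes2}, suppose that ${\cal C}$ contains a minimal point
$l$, a maximal point $h$ and a nonextremal point $v$, say $v\in P$. By
connectedness, $l$ is not maximal and $h$ is not minimal. Proposition
\ref{key}, applied to $\{l,v\}$ and to $\{v,h\}$, gives sets $A$ and $A'$
that contain $v$ and satisfy
$$
N(A)=A\oplus U,\qquad N(A')=D\oplus A',\qquad U,D\neq\emptyset .
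$$
All lower bounds of $v$ are in $A$, so $D\subseteq A$. Dually,
$U\subseteq A'$. Hence $N(A\cup A')=A\cup A'$, and connectedness gives
$P=A\cup A'$. Moreover, $A'\subseteq N(D)\subseteq N(A)$. Thus
$P=N(A)=A\oplus U$ is a linear sum, a contradiction.
\qed

\vspace{.1in}

{\bf Proof of Theorem \ref{ranks}.}
Whether a point is nonmaximal of rank $r>0$ depends only on its type, and
such a point is not extremal. By Theorem \ref{classes}, every class
contains as many such points of $P$ as of $Q$. The cards of the extremal
points are those that remain when these cards, for all $r>0$, are taken
out of the deck.
\qed

\section{Theorem \ref{minmax}: Shifts}
\label{shifts}

\begin{define}
Let $R,S\in\{P,Q\}$, not necessarily distinct, let $p$ be minimal in $R$,
and let $q$ be maximal in $S$. An isomorphism
$f:R\setminus\{p\}\to S\setminus\{q\}$ is called a {\bf shift} that
{\bf omits} $p$.
\end{define}

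For such a shift and for $v\in R\setminus\{p\}$, we have
\begin{equation}
\label{monotone}
d(f(v))=d(v)-[\,p<v\,],\qquad u(f(v))=u(v)+[\,f(v)<q\,],
\end{equation}
where a bracket is $1$ if its statement is true and $0$ otherwise. We
compose shifts as partial maps on $P\cup Q$.

\begin{lem}
\label{nofix}
No composition of one or more shifts has a fixed point. Consequently, in
at least one of $P$ and $Q$, at most one point is omitted by a shift.
\end{lem}

{\bf Proof.}
Suppose that $g=f_m\circ\cdots\circ f_1$ fixes $v$. By (\ref{monotone}),
no step raises $d$ or lowers $u$, so both brackets vanish at every step.
Hence each $f_i$ is defined on the whole neighborhood $N(\cdot)$ of the
current point and maps it onto the neighborhood of the next point. Thus
$g$ permutes $N(v)$, and every point of $N(v)$ is fixed by a positive
power of $g$. These powers are again compositions of shifts, so the
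argument can be repeated. By connectedness, the point omitted by $f_1$ is
fixed by a positive power of $g$. This is absurd, as $g$ is not defined
there.

If two points of $P$ and two points of $Q$ were omitted by shifts, then
every point of $P\cup Q$ would be in the domain of some shift. We could
then apply shifts indefinitely, and some point would recur.
\qed

\begin{lem}
\label{bothminmax}
If both $P$ and $Q$ have a minmax pair of pseudo-similar points, then
$P\cong Q$.
\end{lem}

{\bf Proof.}
Let $f:P\setminus\{l\}\to P\setminus\{h\}$ be a shift. By Lemma
\ref{nofix}, iterating $f$ from any point eventually leads to $l$. As $f$
is injective, we can write $P=\{v_0,\ldots,v_{n-1}\}$ with $v_0=l$ and
$f(v_j)=v_{j-1}$ for $j\geq 1$. For $i<j$, applying $f^i$ shows that $v_i$
and $v_j$ are related in the same way as $l$ and $v_{j-i}$. Because $l$ is
minimal, the order is determined by $J:=\{j:l<v_j\}$.

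By (\ref{monotone}), $d(v_j)-d(v_{j-1})$ is $1$ for $j\in J$ and $0$
otherwise. So $d(v_0),\ldots,d(v_{n-1})$ lists the values of $d$ on $P$ in
nondecreasing order, and this list determines $J$. The same holds for $Q$,
and the two lists agree by Lemma \ref{types}.
\qed

\begin{lem}
\label{surplus}
If a class ${\cal C}$ contains more minimal points of $P$ than of $Q$,
then every minimal point in ${\cal C}\cap P$ is omitted by a shift.
\end{lem}

{\bf Proof.}
By Theorem \ref{classes}, ${\cal C}$ is mixed and all its points are
extremal. Since $|{\cal C}\cap P|=|{\cal C}\cap Q|$, some point of
${\cal C}\cap Q$ is not minimal. This point is maximal, and it has the
same card as the minimal points in ${\cal C}\cap P$.
\qed

\vspace{.1in}

{\bf Proof of Theorem \ref{minmax}.}
Let $(l,h)$ be a minmax pair of pseudo-similar points in $P$, and suppose
that $Q\not\cong P$. The class ${\cal C}$ of $l$ and $h$ is mixed, so
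${\cal C}\cap Q$ consists of at least two points, all of them extremal. By
Lemma \ref{bothminmax}, they are all minimal or all maximal, and, by
duality, we may assume that they are all minimal. They have the same card
as $h$, so two points of $Q$ are omitted by shifts.

Because $h$ is not minimal, ${\cal C}$ contains more minimal points of $Q$
than of $P$. By Lemma \ref{types}, $P$ and $Q$ have equally many minimal
points, so another class contains more minimal points of $P$ than of $Q$.
By Lemma \ref{surplus}, a point $p\in P$ of that class is omitted by a
shift. So is $l$, and $l\neq p$. Hence two points of $P$ are omitted by
shifts as well, which contradicts Lemma \ref{nofix}.
\qed

\section{Conclusion}

Theorem \ref{classes} gives more than the rank. For every type of
nonextremal point, the multiset of the cards of the points of that type is
reconstructible.

It remains to separate the {\bf minimal deck}, formed by the cards of the
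minimal points, from the dually defined {\bf maximal deck}. For width $3$,
this is done in Corollary 8.1 of \cite{SchrRanks}, which Cintioli
\cite{Cintioli} has used to reconstruct all ordered sets of that width. We
do not settle the general question, but the arguments above leave at most
one card in doubt.

\begin{cor}
Let $P$ and $Q$ be ordered sets with at least $4$ elements and equal
decks. Then the minimal deck of $Q$ is obtained from that of $P$ by
replacing at most one card. The same holds for the maximal decks.
\end{cor}

{\bf Proof.}
By Proposition \ref{KRprop}, we may work under the assumption made in
Section \ref{counting}. The two minimal decks have the same size by Lemma
\ref{types}. If at least two cards had to be replaced, then Lemma
\ref{surplus}, applied in both directions, would give two points of $P$
and two points of $Q$ that are omitted by shifts. Lemma \ref{nofix} rules
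this out. The statement on maximal decks is dual.
\qed

\end{document}
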